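\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\graph}[1]{\mathcal{G}_{#1}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of Kalai's flag conjecture\\ for locally anti-blocking polytopes}
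\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Chor's theorem that a proper locally anti-blocking $d$-polytope has at least $2^d \cdot d!$ flags, and that the minimizers are exactly the generalized Hanner polytopes. Both statements are read off from one injection of signed permutations into flags.
\end{abstract}

\section{Introduction and main theorem}

How few faces, or chains of faces, can a centrally symmetric polytope have? Kalai's $3^d$ conjecture \cite{Kalai} predicts that the cube has the fewest faces. Its companion (see \cite{SchmittZiegler}) concerns \emph{flags}, the maximal chains of faces.

\begin{conj}[Kalai's flag conjecture]\label{conj:flag}
Among centrally symmetric $d$-polytopes, the least number of flags is $2^d \cdot d!$, and only the linear images of Hanner polytopes attain it.
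\end{conj}

The \emph{generalized Hanner polytopes} are built from segments with the origin in their relative interior by two operations: passing to the polar $P^\circ$, and forming $Q \vee R = \conv(Q \cup R)$ for $Q$ and $R$ in orthogonal subspaces. Starting from copies of $[-1,1]$ gives the \emph{Hanner polytopes}. These are also the extremal bodies in Mahler's conjecture on the minimum of $\vol(P)\vol(P^\circ)$.

A polytope $P \subseteq \RR^d$ is \emph{locally anti-blocking} if replacing any coordinate of a point of $P$ by zero gives a point of $P$, and it is \emph{proper} if $0$ is an interior point. The class contains all $1$-unconditional polytopes, and also many polytopes without any symmetry. Mahler's inequality was proved for $1$-unconditional bodies by Saint-Raymond \cite{SaintRaymond}, and for locally anti-blocking ones by Artstein-Avidan, Sadovsky and Sanyal \cite{AntiBlocking}. The $3^d$ bound is due to Sanyal and Winter \cite{SanyalWinter} in the locally anti-blocking case, and independently to Chambers and Portnoy \cite{ChambersPortnoy} in the $1$-unconditional case.

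For flags, Faifman, Vernicos and Walsh \cite{FVW} obtained the bound for $1$-unconditional polytopes using Funk geometry. Recently Winter \cite{Winter} showed that a centrally symmetric polytope has at least $2^{-d}(d!)^2\vol(P)\vol(P^\circ)$ flags. The bound in Conjecture~\ref{conj:flag} therefore follows from Mahler's conjecture, of which a proof has been announced by OpenAI \cite{OpenAI}. Our subject is the following theorem of Chor, which assumes no symmetry.

\begin{theorem}[Chor \cite{Chor}]\label{thm:main}
Let $P \subseteq \RR^d$, $d \geq 1$, be a proper locally anti-blocking polytope. Then $P$ has at least $2^d \cdot d!$ flags. It has exactly $2^d \cdot d!$ flags if and only if it is a generalized Hanner polytope.
\end{theorem}

The argument in \cite{Chor} develops signs and flips of flags in order to lift all flags of all coordinate sections of $P$. It then normalizes a minimizer, reconstructs it from a graph, and counts the $448$ flags of a particular $4$-polytope. We follow only $2^d \cdot d!$ flags, each certified by a triangular matrix which we call a \emph{staircase}. The inequality comes down to comparing two such matrices. In the equality case we may use that every flag has a staircase, and the four-dimensional count is replaced by a look at one triangle. No volume estimate is involved, and nothing is assumed beyond textbook facts on polytopes.

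\subsection{Attribution}

Lifting a flag from a coordinate section by the diamond property is Chor's idea. Our Lemma~\ref{lem:exists} iterates a polar form of his lift \cite[Lemma 3.1]{Chor}, and Proposition~\ref{prop:unique} takes the place of his flip lemma \cite[Lemmas 2.6 and 2.7]{Chor}. An induction along a flag resembling the one in that proposition also occurs in \cite{Winter}. Lemma~\ref{lem:cross} is a form of \cite[Proposition 8]{SanyalWinter}, and Lemma~\ref{lem:cograph} is Seinsche's theorem \cite{Seinsche}; we include their short proofs. The outline of the equality case (pass to sections, encode the planar ones in a graph, exclude an induced path) is that of \cite{SanyalWinter} and \cite{Chor}, and the graph goes back to Reisner \cite{Reisner}. What is new is the description by staircases, and the arguments based on it in Sections~\ref{sec:inequality} and~\ref{sec:equality}.

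\section{Notations and preliminaries}

Write $[d] = \{1,\dots,d\}$. For $J \subseteq [d]$, let $\RR^J$ be the span of the standard basis vectors $e_j$ with $j \in J$, and let $\proj_J$ be the orthogonal projection onto it. For a convex set $A$ we write $\aff A$ for the affine hull, $\lin A = \aff A - \aff A$ for the space of directions, and $\relint A$ for the relative interior. We say that $A$ \emph{crosses} a hyperplane if it has points strictly on both sides of it. The face of a polytope $P$ on which $\ip{\cdot}{\nu}$ is maximal is denoted $P(\nu)$. A flag of a $d$-polytope is written $F = (F_0,\dots,F_d)$, where $\dim F_k = k$, and we put $F_{-1} = \emptyset$.

We use three standard facts, see \cite[Chapter 2]{Ziegler}. A face of codimension two lies in exactly two facets (the \emph{diamond property}). Polarity reverses the face lattice, and so preserves the number of flags. A $k$-polytope has at least $k+1$ facets, and hence at least $(k+1)!$ flags.

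\subsection{Sketch of the proof and plan of the paper}

A \emph{frame} is an ordered basis of $\RR^d$ obtained from $(e_1,\dots,e_d)$ by permuting the vectors and changing signs. There are $2^d \cdot d!$ frames. In Section~\ref{sec:staircases} we attach a flag to each frame, using only that $0$ is an interior point of $P$. Section~\ref{sec:properties} collects the remaining preliminaries. In Section~\ref{sec:inequality} we show that for locally anti-blocking $P$ the flag determines the frame, which is the inequality. If equality holds then every flag comes from a frame, and in Section~\ref{sec:equality} we deduce that $P$ or $P^\circ$ splits as $Q \vee R$.

\subsection{Flags of polytopes and their staircases}\label{sec:staircases}

\begin{definition}
Let $F$ be a flag of a $d$-polytope in $\RR^d$, and let $u = (u_0,\dots,u_{d-1})$ be a frame. We say that $F$ \emph{fits} $u$ if there are points $p_k \in F_k$, $0 \leq k < d$, with
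\[
    \ip{p_k}{u_0} = \dots = \ip{p_k}{u_{k-1}} = 0 \qquad \text{and} \qquad \ip{p_k}{u_k} > 0 .
\]
We call $(p_0,\dots,p_{d-1})$ a \emph{staircase} of $F$ with frame $u$.
\end{definition}

For example, with $u = (e_1,\dots,e_d)$, the points $p_k = e_{k+1} + \dots + e_d$ form a staircase in the cube $[-1,1]^d$, and the points $p_k = e_{k+1}$ form one in its polar.

The matrix $(\ip{p_k}{u_j})$ is triangular with positive diagonal. Thus the points of a staircase are linearly independent, and $p_0,\dots,p_k$ is an affine basis of $\aff F_k$. Moreover, a staircase determines its frame, by Gram--Schmidt orthonormalization of $p_{d-1},\dots,p_0$.

\begin{lemma}\label{lem:exists}
Let $P \subseteq \RR^d$ be a polytope with $0$ in its interior, and let $u$ be a frame. Then exactly one flag of $P$ fits $u$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d = 0$ being trivial. Put $H = u_0^\perp$ and $H^+ = \{x : \ip{x}{u_0} > 0\}$, and let $G$ be the unique flag of $P \cap H$ that fits $(u_1,\dots,u_{d-1})$. A flag $F$ of $P$ fits $u$ if and only if, for $0 \leq k \leq d$,
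\begin{equation}\label{eq:lift}
    F_k \text{ contains } G_{k-1} \text{ and meets } H^+ .
\end{equation}
Indeed, if \eqref{eq:lift} holds, then the vertex $F_0$ followed by a staircase of $G$ is a staircase of $F$. Conversely, if $(p_k)$ is a staircase of $F$ with frame $u$, then every $F_k$ contains $p_0 \in H^+$. For $1 \leq k < d$, the face $F_k \cap H$ of $P \cap H$ contains $p_1,\dots,p_k$, so its dimension is exactly $k-1$. Hence $(F_k \cap H)_{k=1}^d$ is a flag with staircase $(p_1,\dots,p_{d-1})$, and it must be $G$.

The face $F_d = P$ satisfies \eqref{eq:lift}. It remains to show that if a $(k+1)$-face $F_{k+1}$ satisfies \eqref{eq:lift}, where $k \geq 0$, then so does exactly one of its facets. The face $F_{k+1} \cap H$ of $P \cap H$ contains $G_k$ and has dimension at most $k$, so it equals $G_k$. Therefore the facets of the $(k+1)$-polytope $K = F_{k+1} \cap (H \cup H^+)$ are $G_k$ and the sets $A \cap K$, one for each facet $A$ of $F_{k+1}$ that meets $H^+$. By the diamond property in $K$, exactly one of the latter contains $G_{k-1}$.
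\end{proof}

\subsection{Some properties of locally anti-blocking polytopes and graphs}\label{sec:properties}

Let $P \subseteq \RR^d$ be proper and locally anti-blocking. Then $P_J := P \cap \RR^J = \proj_J P$ is proper and locally anti-blocking in $\RR^J$. The identity $\ip{\proj_J x}{y} = \ip{x}{\proj_J y}$ shows that $P^\circ$ is proper and locally anti-blocking as well, and that $(P^\circ)_J$ is the polar of $P_J$ in $\RR^J$.

\begin{lemma}\label{lem:cross}
Let $A = P(\nu)$ be a face of a locally anti-blocking polytope $P$, and let $i \in [d]$. Then $\nu_i x_i \geq 0$ for all $x \in A$. If $A$ crosses $e_i^\perp$, then $e_i \in \lin A$.
\end{lemma}

\begin{proof}
For $x \in A$ we have $x - x_i e_i \in P$, so $\ip{x - x_i e_i}{\nu} \leq \ip{x}{\nu}$. This is the first assertion. If $x_i$ takes both signs on $A$, it follows that $\nu_i = 0$, and then $x - x_i e_i \in A$ for all $x \in A$.
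\end{proof}

The next lemma is needed only for the equality case.

\begin{lemma}[Seinsche \cite{Seinsche}]\label{lem:cograph}
Let $\mathcal{G}$ be a graph on $n \geq 2$ vertices with no induced four-vertex path. Then $\mathcal{G}$ or its complement is disconnected.
\end{lemma}

\begin{proof}
This is clear for $n = 2$. Let $n \geq 3$, suppose that both graphs are connected, and pick a vertex $v$. The four-vertex path is self-complementary, so by induction, and after passing to the complement if necessary, $\mathcal{G} - v$ is disconnected. The vertex $v$ has a neighbor in every component of $\mathcal{G} - v$, and a non-neighbor in some component. That component contains an edge $xy$ such that $y$ is adjacent to $v$ and $x$ is not. If $z$ is a neighbor of $v$ in another component, then $x,y,v,z$ is an induced path, a contradiction.
\end{proof}

\section{The inequality part of the main theorem}\label{sec:inequality}

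Throughout this section $P \subseteq \RR^d$ is a proper locally anti-blocking polytope. We first show that a staircase stays in the orthant spanned by its frame.

\begin{lemma}\label{lem:orthant}
Let $(p_k)$ be a staircase of a flag $F$ of $P$, with frame $u$. Then $\ip{\cdot}{u_k} \geq 0$ on $F_k$ for $0 \leq k < d$. In particular, $p_0,\dots,p_{d-1}$ lie in one closed orthant.
\end{lemma}

\begin{proof}
A nonzero vector of $\lin F_k$ has the form $z = \sum_{j<k} c_j (p_j - p_k)$. For the least $j$ with $c_j \neq 0$ we get $\ip{z}{u_j} = c_j \ip{p_j}{u_j} \neq 0$, so $z \neq u_k$. Thus $u_k \notin \lin F_k$, and by Lemma~\ref{lem:cross} the face $F_k$ does not cross $u_k^\perp$. Since $\ip{p_k}{u_k} > 0$, the first assertion follows. It gives $\ip{p_j}{u_k} \geq 0$ for $j \leq k$, while $\ip{p_j}{u_k} = 0$ for $j > k$ by definition.
\end{proof}

\begin{prop}\label{prop:unique}
A flag of $P$ has at most one staircase, and hence fits at most one frame.
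\end{prop}

\begin{proof}
Let $(p_k)$ and $(q_k)$ be staircases of $F$, with possibly different frames. Both $p_0$ and $q_0$ are the vertex $F_0$. Let $1 \leq k < d$, assume that $p_j = q_j$ for all $j < k$, and write $q_k$ as an affine combination
\[
    q_k = \alpha p_k + \sum_{j<k} c_j p_j .
\]
Since $F_{k-1}$ is a facet of $F_k$, the points $p_k$ and $q_k$ lie strictly on the same side of $\aff F_{k-1}$ in $\aff F_k$. Hence $\alpha > 0$.

Suppose that some $c_j$ is nonzero, and take the least such $j$. Solving for $p_k$ shows that exchanging the two staircases reverses the sign of $c_j$, so we may assume $c_j < 0$. With $u$ the frame of $(p_k)$, we get
\[
    \ip{q_k}{u_j} = c_j \ip{p_j}{u_j} < 0 < \ip{p_j}{u_j} = \ip{q_j}{u_j} .
\]
So $q_k$ and $q_j$ do not lie in a common closed orthant, contrary to Lemma~\ref{lem:orthant}. Hence all $c_j$ vanish, $\alpha = 1$, and $q_k = p_k$.
\end{proof}

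Lemma~\ref{lem:exists} defines a map from frames to flags, and Proposition~\ref{prop:unique} says that it is injective. This proves the inequality in Theorem~\ref{thm:main}, in the following form.

\begin{corollary}\label{cor:count}
The polytope $P$ has at least $2^d \cdot d!$ flags, with equality if and only if every flag of $P$ has a staircase.
\end{corollary}

\begin{remark}
Following one flag per frame also avoids a difficulty with lifting all flags of the sections. Let $P$ be the convex hull of $(\pm1,0,\pm1)$, $(0,1,\pm1)$ and $(0,-1,0)$, and put $a = (1,0,1)$, $a' = (-1,0,1)$, $b = (0,1,1)$. Consider the flag of $P \cap e_1^\perp$ beginning with $\{e_3\} \subset [e_3,b]$, and the flag of $P \cap e_2^\perp$ beginning with $\{a\} \subset [a,a']$. For the positive orthant, the construction of \cite[Lemma 3.1]{Chor} lifts both to $\{a\} \subset [a,b] \subset P(e_1+e_2)$. So these lifts need not have the disjoint images required in \cite[Lemma 3.3(i)]{Chor}. Our proof does not use that statement.
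\end{remark}

\section{Equality case}\label{sec:equality}

Call a proper locally anti-blocking polytope $P \subseteq \RR^d$ a \emph{minimizer} if it has exactly $2^d \cdot d!$ flags. By Corollary~\ref{cor:count}, this means that all its flags have staircases. Minimizers are preserved by polarity, and by permuting, reflecting or rescaling the coordinates.

\begin{prop}\label{prop:sections}
If $P$ is a minimizer, then so is $P_J$ for every nonempty $J \subseteq [d]$.
\end{prop}

\begin{proof}
It suffices to find a staircase for each flag $G$ of $P \cap H$, where $H = e_i^\perp$. Let $A_k$ be the smallest face of $P$ containing $G_k$. Then $\relint G_k \subseteq \relint A_k$, and hence $A_k \cap H = G_k$. Thus $A_0 \subsetneq \dots \subsetneq A_{d-1}$ are $d$ faces of $P$ whose relative interiors meet $H$. Add one face to obtain a flag $F$ of $P$. Let $(p_k)$ be its staircase, with frame $u$, and let $l$ be the index with $u_l = \pm e_i$.

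By Lemma~\ref{lem:orthant}, $F_l$ lies in a closed half-space bounded by $H$. As $p_l \notin H$, the relative interior of $F_l$ misses $H$. So $F_l$ is the added face, and $G$ consists of the faces $F_k \cap H$ with $k \neq l$. For $k < l$, the face $F_k$ lies in the same half-space and its relative interior meets $H$, so $p_k \in F_k \subseteq H$. For $k > l$ we have $p_k \in H$ by definition. Deleting $p_l$ and $u_l$ therefore leaves a staircase of $G$.
\end{proof}

Write $I_i$ for the segment $P_{\{i\}}$.

\begin{claim}\label{cl:plane}
A minimizer $P \subseteq \RR^2$ is either the rectangle $I_1 \times I_2$ or the diamond $I_1 \vee I_2$.
\end{claim}

\begin{proof}
Let $E$ be an edge with an endpoint $v$. The staircase of the flag $(\{v\},E,P)$ shows that $E$ meets a coordinate axis that does not contain $v$.

If no vertex lies on an axis, then every edge crosses an axis, and is parallel to the other axis by Lemma~\ref{lem:cross}. So $P$ is the rectangle. If a vertex $v$ lies on an axis, then each edge $E$ at $v$ meets the other axis in a point $w \neq 0$. This edge is parallel to neither axis, so it crosses neither, and $w$ is its second endpoint. Going around $P$, we see that all vertices lie on the axes. So $P$ is the diamond.
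\end{proof}

Given a minimizer $P$, let $\graph{P}$ be the graph on $[d]$ whose edges are the pairs $\{i,j\}$ with $P_{\{i,j\}} = I_i \times I_j$. By Proposition~\ref{prop:sections} and Claim~\ref{cl:plane}, all other pairs give diamonds. Polarity exchanges rectangles and diamonds, so $\graph{P^\circ}$ is the complement of $\graph{P}$.

\begin{prop}\label{prop:clique}
If $v$ is a vertex of a minimizer $P$, then $J = \{i : v_i \neq 0\}$ is a clique of $\graph{P}$.
\end{prop}

\begin{proof}
The point $v$ is also a vertex of the minimizer $P_J$. So we may assume that $J = [d]$ and, after reflections, that all $v_i$ are positive. By Lemma~\ref{lem:cross}, the facet $A = \{y \in P^\circ : \ip{y}{v} = 1\}$ of the minimizer $P^\circ$ lies in $\RR^d_{\geq 0}$. Hence the frame of any flag of $P^\circ$ through $A$ is a permutation of $(e_1,\dots,e_d)$. There are at least $d!$ such flags, and their frames are distinct by Lemma~\ref{lem:exists}, so every permutation occurs.

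For a frame ending in $e_i$, the point $p_{d-1} \in A$ is a multiple of $e_i$, so it equals $e_i/v_i$. Thus $x_i \leq v_i$ for all $x \in P$, and $v_i e_i$ is an endpoint of $I_i$. For $i \neq j$, the point $v_i e_i + v_j e_j \in P$ is then a corner of $I_i \times I_j$, so $P_{\{i,j\}}$ is not a diamond.
\end{proof}

\begin{claim}\label{cl:path}
If $P$ is a minimizer, then $\graph{P}$ has no induced four-vertex path.
\end{claim}

\begin{proof}
Otherwise, by Proposition~\ref{prop:sections}, we may assume that $d = 4$ and that the edges of $\graph{P}$ are $\{1,2\}$, $\{2,3\}$, $\{3,4\}$. Rescale so that $e_i$ is an endpoint of $I_i$ for each $i$. Then $P$ contains the triangle
\[
    T = \conv\{e_1+e_2,\ e_2+e_3,\ e_3+e_4\} .
\]
By Proposition~\ref{prop:clique}, every vertex of $P$ other than these three points has coordinate sum less than $2$. So $T$ is a face of $P$.

Take a flag with $F_0 = \{e_2+e_3\}$ and $F_2 = T$, and consider its staircase. Since $\ip{p_0}{u_0} > 0$, the vector $u_0$ is $e_2$ or $e_3$. In either case $T \cap u_0^\perp$ is a single point. But it contains the two distinct points $p_1$ and $p_2$, a contradiction.
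\end{proof}

\begin{proof}[Proof of the equality part of Theorem~\ref{thm:main}]
We show by induction on $d$ that a minimizer $P$ is a generalized Hanner polytope. For $d = 1$ this holds by definition, so let $d \geq 2$. Both classes are closed under polarity, so by Claim~\ref{cl:path} and Lemma~\ref{lem:cograph} we may assume that $\graph{P}$ is disconnected. Split $[d]$ into nonempty sets $J$ and $J'$ with no edges between them. By Proposition~\ref{prop:clique}, each vertex of $P$ lies in $\RR^J$ or in $\RR^{J'}$, so $P = P_J \vee P_{J'}$. By Proposition~\ref{prop:sections} and induction, $P_J$ and $P_{J'}$ are generalized Hanner polytopes, and therefore so is $P$.

For the converse, a segment has two flags, and polarity preserves the number of flags. Suppose that $Q$ and $R$ lie in orthogonal subspaces, have dimensions $q$ and $r$, and have $2^q q!$ and $2^r r!$ flags. A flag of $(Q \vee R)^\circ = Q^\circ \times R^\circ$ amounts to a flag of each factor, together with a choice of the $q$ steps at which the first factor grows. Hence $Q \vee R$ has $\binom{q+r}{q} \cdot 2^q q! \cdot 2^r r! = 2^{q+r}(q+r)!$ flags.
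\end{proof}

\end{document}
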